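\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{EG}[Thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\G}{{\bf G}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bz}{{\bf z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\vd}{\mathrm{vd}}
\newcommand{\Tot}{\mathrm{Tot}}
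\newcommand{\VmodG}{V/\!\!/\G}
\newcommand{\BunG}{\mathfrak{B}un_\G}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{The hyperplane principle in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula, valid in every genus and degree, for the push-forward of the virtual class of stable maps or quasimaps to a nonsingular zero locus into the moduli space of the ambient variety. The formula does not involve the equations of the zero locus. The same method expresses Witten's top Chern class of a quasi-homogeneous singularity, in the narrow sectors, through the weights of the variables.
\end{abstract}

\maketitle

\section{Introduction}

This paper computes the virtual class of curves on a zero locus from the geometry of curves on the ambient variety, with no restriction on the genus or the degree.

Let $Y$ be a nonsingular complex projective variety, let $E$ be a vector bundle on $Y$, and let $X$ be the zero locus of a transverse section $s$. Write $i:M_X\ra M_Y$ for the inclusion of moduli stacks of stable maps, $\pi$ for the universal curve over $M_Y$, and $\cE$ for the pull-back of $E$ to that curve. If $R^1\pi_*\cE=0$, then by \cite{KKP}
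\begin{equation}\label{hyperplane}
i_*[M_X]^\vir=e(\pi_*\cE)\cap[M_Y]^\vir .
\end{equation}
This {\it hyperplane principle} underlies the genus zero mirror theorems. Its strength is that $s$ is absent from the right-hand side, so the symmetries of $(Y,E)$ can be used even when $X$ has none. In positive genus the hypothesis fails already for constant maps. Ciocan-Fontanine, Kim, and Maulik showed that quasimaps restore \eqref{hyperplane} for sums of positive line bundles in genus one without markings, and they singled out the general case as a major open problem \cite[\S 6.2]{CKM}.

Several partial answers are known.

$(i)$ There are corrected versions of \eqref{hyperplane} in genus one \cite{LZ} and genus two \cite{LLO}. In any genus and large degree, a blow-up produces an Euler class on the main component of the moduli space, which defines the reduced invariants \cite{VZ, HL, CMMP}.

$(ii)$ Maps with $p$-fields give an exact description of $[M_X]^\vir$ in all genera, but $s$ reappears in a cosection \cite{CL, CJW, OT}. Compactified versions and master spaces lead to twisted invariants of $Y$ together with correction terms that remain to be determined \cite{CJR, FL, Oh}.

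$(iii)$ For special equations, a torus action computes the product of the virtual class with the top Chern class of the Hodge bundle \cite{Gu2}.

$(iv)$ When $X$ degenerates into simple pieces, as complete intersections in products of projective spaces do, its invariants can be found recursively \cite{ABPZ, MR}.

Our formula is simplest when $Y=\VmodG$ is a GIT quotient of a vector space and $E$ comes from a representation. The moduli stacks $Q_X\subset Q_Y$ of $\epsilon$-stable quasimaps, which for large $\epsilon$ are those of stable maps, then lie over the stack $\BunG$ of curves with a $\G$-bundle. Blow up $\BunG$ so that the complexes computing the cohomology of the associated bundles $\cV$ and $\cE$ become diagonal. Their diagonal entries define Cartier divisors $0=P_0\le P_1\le\dots\le P_n$. Over $P_{j+1}-P_j$ there are vector bundles $H^0_j$ of subspaces of $H^0$ and $H^1_j$ of quotients of $H^1$; for $j=n$ they live on the whole blow-up. Let $Q_j$ be the stack of $\epsilon$-stable quasimaps whose section lies in $H^0_j(\cV)$. It is open in a vector bundle, and the map $\rho_j:Q_j\ra Q_Y$ is proper. We prove that $i_*[Q_X]^\vir$ is the part of the expected dimension of
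\begin{equation}\label{intro}
\sum_{j=0}^n\rho_{j*}\left(\frac{e\big(H^0_j(\cE)\big)\,c\big(H^1_j(\cV)\big)}{c\big(H^1_j(\cE)\big)\,(1+P_j)(1+P_{j+1})}\cap[Q_j]\right),
\end{equation}
where the factor $1+P_{n+1}$ is omitted. The parts of smaller dimension vanish.

Three observations make up the proof:
\begin{itemize}
\item Divide the differentials of both complexes by a parameter $t$ and let $t\ra0$. The nonlinear map between the complexes defined by $s$ survives in the limit, and so does the perfectness of the obstruction theory of $Q_X$.
\item Rescaling $t$ is a symmetry of the resulting family, whatever $s$ is. It acts on $H^1(\cE)$ with nonzero weight, so the Euler class of $H^1(\cE)$ can be inverted.
\item The family is a chain of rational curves over the blow-up, and localization on such a chain is a telescoping sum.
\end{itemize}

The first step is MacPherson's graph construction \cite[\S 18.1]{Ful}. Polishchuk and Vaintrob \cite{PV} applied that construction to a complex built from a potential in order to define Witten's class; here it is applied only to the linear data. The diagonalizing blow-up is due to Hu and Li \cite{HL}. The idea of obtaining a virtual class as the limit of a quotient of equivariant Euler classes comes from Gu\'er\'e \cite{Gu1, Gu2}, whose weights are supplied by the shape of the equations.

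One limitation should be stated. The divisors $P_j$ record the Brill--Noether theory of nodal curves and are not in general sums of boundary divisors. We do not reduce the terms of \eqref{intro} to Hodge integrals, and we do not prove that their sum is tautological. So the formula removes the equations and the virtual classes from the problem, but it is not a combinatorial algorithm for the invariants.

The paper is arranged as follows. Section 2 collects facts on cones and introduces diagonalizations. Section 3 constructs the graph family and proves the localization identity. Section 4 proves the push-forward formula in an abstract setting. In Section 5 we deduce \eqref{intro} (Theorem \ref{main}) and a version for stable maps to an arbitrary $Y$ with an arbitrary bundle $E$ (Theorem \ref{general}). Section 6 discusses special cases and gives the formula for Witten's top Chern class (Theorem \ref{witten}).

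\section{Preliminaries}

All stacks are algebraic over $\CC$. Chow groups have rational coefficients and are taken only for Deligne--Mumford stacks of finite type, possibly with a torus action; see \cite{Ful, Kr}. We write $\{\gamma\}_m$ for the part of dimension $m$ of a class $\gamma$. If $F$ is a vector bundle with Chern roots $x_a$, we put $e_y(F)=\prod_a(y+x_a)$. Thus $e=e_0$ is the top Chern class and $c=e_1$ is the total Chern class.

\subsection{Cones and virtual classes}\label{cones}
Let $\sigma$ be a section of a vector bundle $F$ on a pure-dimensional Deligne--Mumford stack $Z$, with zero locus $N$. The normal cone $C_{N/Z}$ lies in $F|_N$, and the localized Euler class is $e(F,\sigma)=0^!_F[C_{N/Z}]$. We use the following standard facts \cite[Chapters 4, 6, 14]{Ful}.
\begin{enumerate}
\item[(a)] Forming $e(F,\sigma)$ commutes with restriction to an effective Cartier divisor of $Z$.
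\item[(b)] The push-forward of $e(F\oplus F',(\sigma,\sigma'))$ to $N$ is $e(F')\cap e(F,\sigma)$.
\item[(c)] If a cone $C$ lies in a subbundle $K\subset F$, then $0^!_F[C]=e(F/K)\cap 0^!_K[C]$.
\item[(d)] If $Z'\ra Z$ is proper and birational, and $N'$ is the preimage of any closed substack $N$, then $[C_{N'/Z'}]$ pushes forward to $[C_{N/Z}]$.
\end{enumerate}

\begin{Lemma}\label{siebert}
Let $Z$ be a Deligne--Mumford stack, smooth over a smooth stack $\fB$. Let $N\subset Z$ be a closed substack with a perfect obstruction theory relative to $\fB$, whose dual is quasi-isomorphic to a complex of vector bundles $[T_{Z/\fB}|_N\ra K]$. Then $[N]^\vir=0^!_K[C_{N/Z}]$ for any embedding of $C_{N/Z}$ as a subcone of $K$.
\end{Lemma}

\begin{proof}
Both sides are the part of the expected dimension of $c(K)\cap s(C_{N/Z})$. For the left side this is Siebert's formula \cite[Theorem 4.6]{Si}, and for the right side it is \cite[Example 4.1.8]{Ful}.
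\end{proof}

\subsection{Diagonalizations}\label{diag}
Let $\fB$ be an integral stack of finite type, carrying finitely many maps of vector bundles $d:A\ra B$.

\begin{Def}
A {\rm diagonalization} of these maps is a projective birational morphism $\fB'\ra\fB$ from an integral stack, together with effective Cartier divisors
$$0=P_0\le P_1\le\dots\le P_n$$
on $\fB'$, with the following property. Locally on $\fB'$ each map is diagonal in suitable bases, and each nonzero diagonal entry is an equation of one of $P_0,\dots,P_n$.
\end{Def}

\begin{Lemma}[cf.\ \cite{HL}]
Diagonalizations exist.
\end{Lemma}

\begin{proof}
Let $d$ be the direct sum of the maps, $n$ its generic rank, and $I_j(d)$ the ideal of its $j\times j$ minors. Let $\fB'$ be the blow-up of $I_1(d)\cdots I_n(d)$. Over a local ring of a chart of $\fB'$, the invertible ideal $I_1(d)$ is generated by one entry $p_1$. Row and column operations within the summand containing this entry give $d=(p_1)\oplus d'$, where $p_1$ divides all entries of $d'$. Hence $I_j(d)=p_1I_{j-1}(d')$, and we may repeat the step with $d'$. After $n$ steps the remaining block is zero. The entries satisfy $p_1|p_2|\cdots|p_n$, and $p_1\cdots p_j$ generates $I_j(d)$. So the $p_j$ are equations of global divisors $P_j$.
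\end{proof}

Fix a diagonalization, and let $p_j$ be a local equation of $P_j$, with $p_0=1$. Put
$$D_j=P_{j+1}-P_j\quad(0\le j<n),\qquad D_n=\fB',$$
regarded as closed substacks of $\fB'$.

Let $d:A\ra B$ be one of the maps. Near a point of $D_j$, choose bases with $d(e_i)=m_if_i$ for $i\le l$ and $d(e_i)=0$ for $i>l$, where the $m_i$ are the nonzero entries. Call $i\le l$ {\it low} if $m_i$ is an equation of one of $P_0,\dots,P_j$. Such an $m_i$ is not also an equation of one of $P_{j+1},\dots,P_n$, since $p_{j+1}/p_j$ vanishes at the point. On $D_j$ define
$$H^0_j(d)=\langle e_i: i\text{ not low}\rangle\subset A,\qquad
B_j=\langle f_i: i\text{ low}\rangle\subset B,\qquad H^1_j(d)=B/B_j .$$
Lemma \ref{graph} below shows that these do not depend on the bases. They are therefore vector bundles on $D_j$, of locally constant rank.

On $D_j$ the map $d$ kills $H^0_j(d)$ and has image in $B_j$. So the fibers of $H^0_j(d)$ are subspaces of $\ker d$, and those of $H^1_j(d)$ are quotients of $\mathrm{coker}\,d$. Adding an acyclic complex to $d$ only adds low indices. Since quasi-isomorphic two-term complexes differ locally by acyclic summands, the bundles depend only on the class of $d$ in the derived category. When $d$ represents $R^\bullet\pi_*\cF$ for a bundle $\cF$ on a family of curves, we write $H^0_j(\cF)$ and $H^1_j(\cF)$.

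Finally, for a variable $z$, set
\begin{equation}\label{kappa}
\kappa_j(z)=\frac{z}{(z+P_j)(z+P_{j+1})}\quad(j<n),\qquad \kappa_n(z)=\frac{z}{z+P_n},
\end{equation}
expanded in powers of $1/z$, and put $\kappa_j=\kappa_j(1)$.

\section{The graph of a diagonal map}

We keep a diagonalization fixed. Let $\bT=\CC^*$, let $\bz$ be its standard character, and let $z=c_1(\bz)$. We let $\bT$ act trivially on $\fB'$, and on $\Aff^1$ in such a way that the coordinate $t$ is an invariant section of $\bz^{-1}$.

\subsection{A family of chains}
Let $\fG$ be the blow-up of $\fB'\times\Aff^1$ along the product of the ideals $(p_j,t)$. It is an isomorphism over $t\ne0$. On $\fG$ each ideal $(p_j,t)$ defines an invariant Cartier divisor $\Gamma_j$, and we set
$$U_j=\mathrm{div}(t)-\Gamma_j,\qquad W_j=P_j-\Gamma_j\qquad(0\le j\le n).$$
These divisors are effective, $U_j$ is disjoint from $W_j$, and $U_0=\mathrm{div}(t)$. Equivariantly,
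\begin{equation}\label{linear}
\cO(W_j-U_j)=\cO(P_j)\ot\bz .
\end{equation}
Put $\fF_j=U_j\cap W_{j+1}$ for $j<n$, and $\fF_n=U_n$.

\begin{Lemma}\label{chain}
We have $U_{j+1}\le U_j$ and $W_j\le W_{j+1}$. For $j<n$ the equations of $U_j$ and $W_{j+1}$ form a regular sequence. For every $j$ the projection to $\fB'$ identifies $\fF_j$ with $D_j$.
\end{Lemma}

\begin{proof}
The ideal that is blown up is generated by the elements $p_1\cdots p_jt^{n-j}$ for $0\le j\le n$. So $\fG$ is covered locally by $n+1$ charts. For $j<n$ the $j$-th chart has coordinate ring
$$\cO_{\fB'}[u,w]/(uw-p_{j+1}/p_j),\qquad u=t/p_j,\quad w=p_{j+1}/t,$$
and the $n$-th has ring $\cO_{\fB'}[u]$ with $u=t/p_n$. Consider the $j$-th chart. For $l\le j$ the divisor $W_l$ is empty and $U_l$ has equation $t/p_l$. For $l>j$ the divisor $U_l$ is empty and $W_l$ has equation $p_l/t$. This gives the inequalities. It also shows that $\fF_j$ meets only the $j$-th chart, where it is defined by $u=w=0$ (by $u=0$ if $j=n$). The remaining claims follow.
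\end{proof}

\subsection{The graph bundle}
Over $t\neq0$, the graph of $t^{-1}d$ is an invariant subbundle of $A\oplus(B\ot\bz)$.

\begin{Lemma}\label{graph}
This graph extends uniquely to a subbundle $\cG(d)\subset A\oplus(B\ot\bz)$ on $\fG$. Moreover:
\begin{enumerate}
\item every local section $(a,b)$ of $\cG(d)$ satisfies $da=tb$;
\item at each point of $\fG$, the image of $\cG(d)$ in $B$ contains the image of $d$;
\item $\cG(d)|_{\fF_j}=H^0_j(d)\oplus(B_j\ot\bz)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $t$ is not a zero divisor, an extension is unique, and it suffices to construct it locally. Take diagonal bases and let $g_i$ generate the invertible ideal $(m_i,t)$. The vectors
$$\left(\frac t{g_i}\,e_i,\ \frac{m_i}{g_i}\,f_i\right)\quad(i\le l),\qquad (e_i,0)\quad(i>l)$$
span a subbundle, because $t/g_i$ and $m_i/g_i$ have no common zero. It extends the graph and satisfies (1). If $m_i$ is nonzero at a point, then so is $m_i/g_i$; this gives (2). If $i$ is low, then $t/g_i$ is an equation of one of $U_0,\dots,U_j$, so it vanishes on $\fF_j$. If $i\le l$ is not low, then $m_i/g_i$ is an equation of one of $W_{j+1},\dots,W_n$, so it vanishes on $\fF_j$. This gives (3).
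\end{proof}

\subsection{Localization on the chain}
Let $M'$ be a Deligne--Mumford stack over $\fB'$, with trivial $\bT$-action. Let $\wt M\subset M'\times_{\fB'}\fG$ be an invariant closed substack, and let $q:\wt M\ra M'$ be the projection. The stack $\wt M$ is proper over $M'\times\Aff^1$. For an equivariant class $\alpha$ on $\wt M$, intersection with pseudo-divisors gives classes
$$\tau_j(\alpha)=W_{j+1}\cdot U_j\cdot\alpha\quad(j<n),\qquad\tau_n(\alpha)=U_n\cdot\alpha$$
on the preimage of $\fF_j$. Let $\alpha|_{t=1}$ be the nonequivariant Gysin restriction to the fiber $t=1$.

\begin{Lemma}\label{residue}
Let $\alpha\in A^\bT_{m+1}(\wt M)$, and put
$$\Theta(z)=\sum_{j=0}^n\kappa_j(z)\cap q_*\tau_j(\alpha)\ \in A_*(M')[z,z^{-1}].$$
Then $\Theta(1)$ vanishes in dimensions less than $m$, and $\{\Theta(1)\}_m=q_*(\alpha|_{t=1})$.
\end{Lemma}

\begin{proof}
The divisor $W_j$ is disjoint from $U_{j+1}$. So by \eqref{linear}, in the Chow group of the preimage of $U_0$,
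\begin{align*}
(z+P_{j+1})\,U_j\cdot\alpha&=W_{j+1}\cdot U_j\cdot\alpha-U_{j+1}\cdot U_j\cdot\alpha,\\
(z+P_j)\,U_{j+1}\cdot\alpha&=-U_j\cdot U_{j+1}\cdot\alpha .
\end{align*}
Subtract and push forward to $M'$, where the $P_j$ act nilpotently. With $\theta_j=q_*(U_j\cdot\alpha)$ we obtain
$$\frac{\theta_j}{z+P_j}-\frac{\theta_{j+1}}{z+P_{j+1}}=\frac{q_*\tau_j(\alpha)}{(z+P_j)(z+P_{j+1})}.$$
Summing over $j<n$ gives $\Theta(z)=\theta_0$. This class lies in
$$A^\bT_m(M')=\bigoplus_{l\ge0}A_{m+l}(M')\,z^l,$$
which proves the vanishing. Its constant term is the restriction to $t=0$ of the nonequivariant push-forward of $\alpha$ to $M'\times\Aff^1$. That restriction equals the restriction to $t=1$.
\end{proof}

\section{The push-forward formula}

\subsection{Statement}\label{data}
Suppose we are given the following data.
\begin{itemize}
\item An integral stack $\fB$ of finite type, with maps of vector bundles $d_V:A_V\ra B_V$ and $d_E:A_E\ra B_E$.
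\item An open Deligne--Mumford substack $Z\subset\Tot(A_V)$. We write $a$ for the tautological section of $A_V$ on $Z$, $M\subset Z$ for the zero locus of $d_Va$, and $I$ for its ideal.
\item A section $f$ of $A_E$ on $Z$. We write $i:N\ra M$ for the zero locus of $f|_M$.
\item A vector bundle $K$ on $M$ containing $B_V|_M$ as a subbundle, and a map $\varphi:K\ra B_E|_M$.
\end{itemize}
We assume that
\begin{gather}
d_Ef\equiv\varphi(d_Va)\pmod{I^2},\label{syzygy}\\
(\varphi,-d_E):K\oplus A_E\lra B_E\ \text{ is surjective along }N.\label{onto}
\end{gather}
The right side of \eqref{syzygy} makes sense because $d_Va$ has coefficients in $I$. Let $K_N$ be the kernel of the map \eqref{onto} on $N$. The section $(d_Va,f)$ embeds $C_{N/Z}$ in $K\oplus A_E$, and by \eqref{syzygy} the image lies in $K_N$. Define
$$[N]^\vir=0^!_{K_N}[C_{N/Z}],\qquad\vd=\dim Z-\mathrm{rank}\,K_N .$$

Choose a diagonalization of the pair $d_V,d_E$. Let $M_j$ be the preimage of $Z$ in $\Tot(H^0_j(d_V))$. It is smooth over $D_j$ and closed in $M\times_\fB D_j$, so the projection $\rho_j:M_j\ra M$ is proper.

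\begin{Thm}\label{abstract}
The class
$$\sum_{j=0}^n\rho_{j*}\left(\kappa_j\;e\big(H^0_j(d_E)\big)\,\frac{c\big(H^1_j(d_V)\big)\,c(K/B_V)}{c\big(H^1_j(d_E)\big)}\cap[M_j]\right)\in A_*(M)$$
vanishes in dimensions less than $\vd$, and its part of dimension $\vd$ is $i_*[N]^\vir$.
\end{Thm}

Neither $f$ nor $\varphi$ occurs in this expression. The proof takes up the next two subsections.

\subsection{Extending the virtual class over the graph}
Write $\cG_V=\cG(d_V)$ and $\cG_E=\cG(d_E)$. Let $(a,b)$ be the tautological section on $\Tot(\cG_V)$, and let $\wt Z\subset\Tot(\cG_V)$ be the open substack where $a\in Z$. It is a Deligne--Mumford stack with a $\bT$-action, smooth over $\fG$. In particular $t$ is not a zero divisor on it. Let $\wt M\subset\wt Z$ be the zero locus of the invariant section $b$ of $B_V\ot\bz$. Since $d_Va=tb$, the stack $\wt M$ is closed in $M'\times_{\fB'}\fG$, where $M'=M\times_\fB\fB'$.

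We first extend $f$. Locally on $Z$ there is a map $\wt\varphi:B_V\ra B_E$ that restricts to $\varphi|_{B_V}$ on $M$ and satisfies
\begin{equation}\label{exact}
d_Ef=\wt\varphi(d_Va).
\end{equation}
Indeed, any extension of $\varphi|_{B_V}$ satisfies this up to an error with coefficients in $I^2$. The coefficients of $d_Va$ generate $I$, so the error is removed by adding a map with entries in $I$.

By \eqref{exact}, the section $b'=t^{-1}d_Ef$ is regular on $\wt Z$, and locally
\begin{equation}\label{bprime}
b'=\wt\varphi(b).
\end{equation}
The invariant section $\wt f=(f,b')$ of $A_E\oplus(B_E\ot\bz)$ lies in $\cG_E$ over $t\ne0$, and hence everywhere. Let $\wt N\subset\wt M$ be the zero locus of $(b,\wt f)$. It maps to $N$.

On $\wt N$ consider the equivariant map
$$\Phi:(K\ot\bz)\oplus\cG_E\lra B_E\ot\bz,\qquad\big(x,(y,y')\big)\mapsto\varphi(x)-y' .$$
It is surjective, by \eqref{onto} and Lemma \ref{graph}(2). Let $\wt K$ be its kernel. The section $(b,\wt f)$ embeds the cone $\wt C=C_{\wt N/\wt Z}$ in $(B_V\ot\bz)\oplus\cG_E$, and by \eqref{bprime} the image lies in $\wt K$. Let
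$$\alpha\in A^\bT_{\vd+1}(\wt M)$$
be the push-forward of $0^!_{\wt K}[\wt C]$.

Over $t\ne0$ the $\bT$-action identifies all of these objects with the product of their fibers at $t=1$ and $\CC^*$. At $t=1$ the stack $\wt Z$ becomes $Z\times_\fB\fB'$, which is proper and birational over $Z$. There $\wt N$ is the preimage of $N$, and $\wt K$ is the pull-back of $K_N$. By \S\ref{cones}(d),
\begin{equation}\label{generic}
\alpha|_{t=1}\ \text{ pushes forward to }\ i_*[N]^\vir\in A_*(M).
\end{equation}

\subsection{Division by the Euler class}
Apply \S\ref{cones}(c) to the two subbundles $\wt K$ and $(B_V\ot\bz)\oplus\cG_E$ of $(K\ot\bz)\oplus\cG_E$, both of which contain $\wt C$. Then push forward to $\wt M$ using \S\ref{cones}(b). The result is
\begin{equation}\label{product}
e_z(B_E)\cap\alpha=e_z(K/B_V)\;e(\cG_E)\cap e(B_V\ot\bz,b).
\end{equation}

We now apply $\tau_j$ to this identity. By Lemma \ref{graph}(3), the part of $\wt Z$ over $\fF_j$ is the total space of $(B_V)_j\ot\bz$ over $M_j$, and $b$ is its tautological section. So the part of $\wt M$ over $\fF_j$ is $M_j$, with trivial $\bT$-action. Lemma \ref{chain} and \S\ref{cones}(a),(c) give
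$$\tau_j\big(e(B_V\ot\bz,b)\big)=e_z\big(H^1_j(d_V)\big)\cap[M_j].$$
Again by Lemma \ref{graph}(3), the class $e(\cG_E)$ restricts on $M_j$ to $e(H^0_j(d_E))\,e_z((B_E)_j)$. The class $e_z(B_E)=e_z((B_E)_j)\,e_z(H^1_j(d_E))$ acts invertibly on $A_*(M_j)[z,z^{-1}]$. Hence
$$\tau_j(\alpha)=e\big(H^0_j(d_E)\big)\,\frac{e_z\big(H^1_j(d_V)\big)\,e_z(K/B_V)}{e_z\big(H^1_j(d_E)\big)}\cap[M_j].$$
Insert this in Lemma \ref{residue} with $m=\vd$, push forward from $M'$ to $M$, and use \eqref{generic}. This proves Theorem \ref{abstract}. \qed

\section{Quasimaps and stable maps}

\subsection{Zero loci in quotients of vector spaces}\label{git}
Let $\G$ be a reductive group and let $V$ and $E$ be representations of $\G$. Fix a character for which $V^s=V^{ss}\neq\emptyset$ and $\G$ acts freely on $V^s$, and put $Y=\VmodG$. Let $s:V\ra E$ be an equivariant polynomial map which is a regular section, and whose derivative is surjective along $s^{-1}(0)\cap V^s$. Put $X=s^{-1}(0)/\!\!/\G$. No positivity is required of $E$.

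Fix a genus $g$, a number of markings $k$, a class $\beta$, and a stability parameter $\epsilon$. Let $Q_Y$ be the stack of $\epsilon$-stable quasimaps to $Y$ with these data. We recall what we need from \cite[\S\S 4, 5, 7.1]{CKM}.

The stack $Q_Y$ is Deligne--Mumford and of finite type, and it is proper if $Y$ is. It maps to an open substack $\fB$ of finite type of the smooth stack $\BunG$, over which the universal curve $\pi$ is projective. Let $\cV$ and $\cE$ be the bundles on this curve associated with $V$ and $E$. Then $Q_Y$ is open in the stack of sections $u$ of $\cV$. The closed substack $i:Q_X\ra Q_Y$ defined by $s(u)=0$ parametrizes the quasimaps to $X$ whose class maps to $\beta$. It has a perfect obstruction theory relative to $\fB$, dual to
\begin{equation}\label{obs}
R^\bullet\pi_*\big[\cV\xrightarrow{\,ds(u)\,}\cE\big].
\end{equation}
For $\epsilon>2$ these are the stacks of stable maps, with their usual virtual classes.

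Choose a diagonalization of $R^\bullet\pi_*\cV$ and $R^\bullet\pi_*\cE$. Here and below, connected components of the base are treated separately. Let $Q_j\subset\Tot(H^0_j(\cV))$ be the open substack of sections which are $\epsilon$-stable quasimaps of class $\beta$, and let $\rho_j:Q_j\ra Q_Y$ be the projection.

\begin{Thm}\label{main}
Let $\vd$ be the virtual dimension of $Q_X$. The class
$$\sum_{j=0}^n\rho_{j*}\left(\kappa_j\;e\big(H^0_j(\cE)\big)\,\frac{c\big(H^1_j(\cV)\big)}{c\big(H^1_j(\cE)\big)}\cap[Q_j]\right)\in A_*(Q_Y)$$
vanishes in dimensions less than $\vd$, and its part of dimension $\vd$ is $i_*[Q_X]^\vir$.
\end{Thm}

\begin{proof}
We construct the data of \S\ref{data}.

Let $\cO(1)$ be relatively very ample on the universal curve. For large $l$, let $\fB_1\subset\Tot(\pi_*\cO(l))$ be the open substack of sections that vanish on no component of a fiber. Its complement has codimension greater than $l$ in each fiber. So for $l>\dim Q_Y$, pull-back to $Q_Y\times_\fB\fB_1$ is injective on $A_*(Q_Y)$. All classes in the theorem commute with this smooth base change. We may therefore replace $\fB$ by $\fB_1$ and assume that the universal curve has a relative effective Cartier divisor $\Delta$, as ample as we wish. Let $\delta$ be the canonical section of $\cO(\Delta)$.

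Write $s=s_0+\dots+s_m$ as a sum of homogeneous parts, with $m\ge1$. Put
$$A_V=\pi_*\cV(\Delta),\quad B_V=\pi_*\big(\cV(\Delta)|_\Delta\big),\quad
A_E=\pi_*\cE(m\Delta),\quad B_E=\pi_*\big(\cE(m\Delta)|_{m\Delta}\big),$$
and let $d_V$ and $d_E$ be the restriction maps. For $\Delta$ ample enough these are maps of vector bundles representing $R^\bullet\pi_*\cV$ and $R^\bullet\pi_*\cE$. The zero locus of $d_Va$ in $\Tot(A_V)$ is the stack of sections of $\cV$, by $a=\delta u$. Choose an open Deligne--Mumford substack $Z\subset\Tot(A_V)$ that meets this locus in $M=Q_Y$. Set
$$f=\sum_{l=0}^m\delta^{m-l}s_l(a).$$
On $M$ we have $f=\delta^ms(u)$, so $N=Q_X$. Take $K=B_V|_M$, and let $\varphi$ be induced by $\delta^{m-1}ds(u):\cV(\Delta)\ra\cE(m\Delta)$.

To check \eqref{syzygy}, work over a small affine chart of the substack defined by $I^2$, and choose an affine neighborhood of $\Delta$ in the curve. On this neighborhood $u$ lifts to a section $\wt u$ of $\cV$. Then
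\begin{equation}\label{lift}
a=\delta\wt u+v,\qquad v\in I\cdot\cV(\Delta).
\end{equation}
Since $I^2=0$, Taylor's formula gives
\begin{equation}\label{taylor}
f=\delta^ms(\wt u)+\delta^{m-1}ds(u)\,v .
\end{equation}
Restrict to $m\Delta$. The first term vanishes, and $v|_\Delta=d_Va$. This is \eqref{syzygy}.

On $Q_X$ the complex \eqref{obs} is represented by
$$A_V\lra B_V\oplus A_E\xrightarrow{(\varphi,-d_E)}B_E .$$
On each fiber $C$ the map $ds(u)$ is surjective away from the finitely many base points. So $H^1(C,\cV)\ra H^1(C,\cE)$ is surjective, which is \eqref{onto}. It follows that \eqref{obs} is quasi-isomorphic to $[A_V\ra K_N]$. By Lemma \ref{siebert}, the class $[N]^\vir$ of \S\ref{data} equals $[Q_X]^\vir$. Now apply Theorem \ref{abstract}.
\end{proof}

\subsection{Arbitrary ambient varieties}
Now let $Y$ be any nonsingular projective variety, $E$ any vector bundle on it, of rank $r$, and $X$ the zero locus of a transverse section $s$. Let $i:M_X\ra M_Y$ be the inclusion of the stacks of stable maps with fixed $g$, $k$, and class in $Y$.

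We first place $M_Y$ in a smooth stack. Choose an embedding $Y\subset\PP^{h-1}$ and a surjection $\cO_Y\oplus\cO_Y(-l)^{\oplus p}\ra E$ whose first component is $s$. Let $\G=\CC^*\times GL_r$, with standard representations $\chi$ and $E_0$ of the two factors, and put
$$V=\chi^{\oplus h}\oplus E_0\oplus(E_0\ot\chi^l)^{\oplus p}.$$
Let $V^\circ\subset V$ be the open set where the first component is nonzero and the remaining $p+1$ vectors span $E_0$. The quotient $V^\circ/\G$ is a Grassmann bundle over $\PP^{h-1}$, and our choices embed $Y$ in it. Under this embedding $E_0$ induces $E$, and the projection $V\ra E_0$ induces $s$.

Let $Y^\circ\subset V^\circ$ be the preimage of $Y$. The stack $M_Y$ is open in the stack of sections $u$ of $\cV$ with values in $Y^\circ$. Choose $\fB$ and $\Delta$ as in the proof of Theorem \ref{main}. As there, we pull all classes back along $\fB_1\ra\fB$ without changing notation, which loses no information. Let $Z\subset\Tot(A_V)$ be an open Deligne--Mumford substack in which $M_Y$ is closed. Since $d_V$ is nowhere zero, $M_Y$ is nowhere dense in $Z$.

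Let $\cF$ be the pull-back by $u$ of the normal bundle of $Y^\circ$ in $V^\circ$. On $M_Y$ put
$$A_F=\pi_*\cF(\Delta),\qquad B_F=\pi_*\big(\cF(\Delta)|_\Delta\big),\qquad K=\ker(B_V\oplus A_F\ra B_F).$$
These are vector bundles, because $\cF$ is a quotient of $\cV$. The complex $[A_V\ra K]$ represents $R^\bullet\pi_*[\cV\ra\cF]$, the virtual tangent complex of $M_Y$ over $\fB$.

Let $Z^\flat$ be the blow-up of $Z$ along $M_Y$, with exceptional divisor $\Xi$. On $Z^\flat$ choose a diagonalization of the pair formed by $R^\bullet\pi_*\cE$ and the canonical map $\xi:\cO\ra\cO(\Xi)$. Let $D_j^\circ\subset D_j$ be the open and closed part where $H^0_j(\xi)\ne0$. It lies over $\Xi$, so it has a proper map $\rho_j$ to $M_Y$.

\begin{Thm}\label{general}
Let $\vd$ be the virtual dimension of $M_X$. The class
$$c(K)\cap\sum_{j}\rho_{j*}\left(\kappa_j\;\frac{e\big(H^0_j(\cE)\big)}{c\big(H^1_j(\cE)\big)}\cap[D_j^\circ]\right)\in A_*(M_Y)$$
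vanishes in dimensions less than $\vd$, and its part of dimension $\vd$ is $i_*[M_X]^\vir$.
\end{Thm}

\begin{proof}
Let $J$ be the ideal of $M_Y$ in $Z$. We construct a surjection $K^\vee\ra J/J^2$.

Work over the substack defined by $J^2$. Away from $\Delta$, the section $a/\delta$ takes values in $V^\circ$ and pulls the ideal of $Y^\circ$ back into $J$. This defines a section $\nu$ of $\cF\ot J/J^2$ away from $\Delta$. Near $\Delta$, write $a=\delta\wt u+v$ as in \eqref{lift}. Since $Y^\circ$ is smooth, we may take $\wt u$ with values in $Y^\circ$, and then $\nu$ is the image of $v/\delta$. Hence $\nu$ is a section of $A_F\ot J/J^2$, and $(d_Va,\nu)$ is a section of $K\ot J/J^2$. On the closed substack where its coefficients vanish, $a/\delta$ is regular and takes values in $Y^\circ$. So the coefficients generate $J/J^2$, as required.

Define $f$ as in the proof of Theorem \ref{main}, and let $\varphi$ be the composition of $K\ra B_V$ with the map used there. Formula \eqref{taylor} gives $d_Ef\equiv\varphi(d_Va,\nu)$ modulo $J^2$. Along $M_X$ the map $\cV\ra\cF\oplus\cE$ is surjective, by transversality. So $K\oplus A_E\ra B_E$ is surjective there. If $K_X$ is its kernel, then $[A_V\ra K_X]$ is the virtual tangent complex of $M_X$ over $\fB$. By Lemma \ref{siebert},
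$$[M_X]^\vir=0^!_{K_X}[C_{M_X/Z}].$$

On $\Xi$, the surjection $K^\vee\ra J/J^2$ makes $\cO(\Xi)$ a subbundle of $K$. Apply Theorem \ref{abstract} over the base $Z^\flat\times B\CC^*$, with first map $\Lambda\ra\Lambda(\Xi)$, where $\Lambda$ is the tautological line bundle. As open substack take the complement of the zero section in $\Tot(\Lambda)$, which is $Z^\flat$. Use the pull-backs of $f$, $K$, and $\varphi$. Then $M=\Xi$, the stack $N$ is the preimage of $M_X$, and $M_j=D^\circ_j$. On $D_j^\circ$ we have $H^1_j(\xi)=\cO(\Xi)$, so the two total Chern classes in the numerator multiply to $c(K)$. Finally, $[N]^\vir$ pushes forward to $[M_X]^\vir$ by \S\ref{cones}(d).
\end{proof}

\begin{Rmk}
Here $s$ was used to choose the smooth stack $Z$. Once $Z$ is chosen, the formula involves only the ideal of $M_Y$ and the complex $R^\bullet\pi_*\cE$. For $E=0$ it has a single term and is Siebert's formula.
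\end{Rmk}

\section{Variants and applications}

\subsection{Consequences for GIT quotients}
We return to the setting of \S\ref{git}.

\begin{Cor}
Assume that $Y$ is projective. In every genus and degree, each descendant Gromov--Witten or quasimap invariant of $X$ with insertions from $Y$, summed over the classes mapping to $\beta$, is a finite sum of integrals over the fundamental classes of smooth proper Deligne--Mumford stacks. These stacks and the vector bundles in Theorem \ref{main} do not depend on $s$, and they carry an action of the group of $\G$-equivariant linear automorphisms of $V$.
\end{Cor}

\begin{proof}
A diagonalization remains one after a further blow-up. By functorial resolution of singularities we may take $\fB'$ smooth, with $P_n$ supported on a union of smooth divisors. Each $[Q_j]$ is then a linear combination of classes of smooth stacks, proper over $Q_Y$. The automorphisms of $V$ act on $R^\bullet\pi_*\cV$ over $\fB$, so they preserve the bundles $H^0_j(\cV)$ and act on $H^1_j(\cV)$. Now cap the formula of Theorem \ref{main} with the insertions.
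\end{proof}Torus localization on the ambient space therefore applies to each term, as it does to \eqref{hyperplane}. Note also that a diagonalization for the irreducible summands of $V$ and $E$ works for all multiplicities. For instance, over a bounded family of curves with a line bundle $L$, one blow-up for the pair $L,L^m$ serves for hypersurfaces of degree $m$ in projective spaces of every dimension.

\begin{EG}{\it The convex case and the main component.}
If $R^1\pi_*\cE=0$, then $H^0_j(\cE)=\pi_*\cE$ and $H^1_j(\cE)=0$ for all $j$. Comparing Theorem \ref{main} with its case $E=0$ gives \eqref{hyperplane}.

Suppose only that $R^1\pi_*\cV$ and $R^1\pi_*\cE$ vanish generically on $\fB$. Then $H^1_n=0$, and the term $j=n$ contributes $e(H^0_n(\cE))\cap[Q_n]$. This is the Euler class on the main component used in \cite{HL, CMMP}. The terms with $j<n$ give the difference between the ordinary and the reduced class.
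\end{EG}

\begin{EG}{\it Constant maps.}
Let $X\subset Y=\PP^{h-1}$ have degree $m$, let $\beta=0$, and let $g\ge1$. Here $R^1\pi_*\cE$ has rank $g$ everywhere on $Q_Y$. In the Picard stack, the locus of trivial bundles has normal bundle $\mathbb{E}^\vee$, the dual of the Hodge bundle. Near this locus, its blow-up is a diagonalization with $n=1$. We get $Q_1=\emptyset$ and $Q_0=\PP(\mathbb{E}^\vee)\times Y$. The class $\kappa_0=1/(1+P_1)$ pushes forward to $1/c(\mathbb{E}^\vee)$. So the sum in Theorem \ref{main} is
$$e(\cO(m))\,\frac{c(\mathbb{E}^\vee\ot\cO(1))^h}{c(\mathbb{E}^\vee)\,c(\mathbb{E}^\vee\ot\cO(m))}\cap[Q_Y]=i_*\big(c(\mathbb{E}^\vee\ot T_X)\cap[Q_X]\big).$$
Its part of dimension $\vd$ is the familiar class $e(\mathbb{E}^\vee\ot T_X)$.
\end{EG}

\subsection{Witten's top Chern class}
Let $w(x_1,\dots,x_h)$ be a quasi-homogeneous polynomial of degree $1$ with an isolated critical point, where $x_i$ has rational weight $0<q_i<1$. Fix an admissible group of diagonal symmetries \cite{FJR}. Let $\fS$ be a stack of spin curves of narrow type for these data. It is a smooth Deligne--Mumford stack, and its universal curve carries line bundles $L_1,\dots,L_h$.

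We use the construction of Witten's class by Chang, Li, and Li \cite{CLL}. Let $\cV$ be the push-forward of $\bigoplus L_i$ to the coarse curve. Since the type is narrow, $w$ defines a polynomial map $\cV\ra\omega$. Represent $R^\bullet\pi_*L_i$ by $d_i:A_i\ra B_i$, and let $d:A\ra B$ be the direct sum. The zero locus $M\subset\Tot(A)$ of $da$ is the stack of sections $u$ of $\cV$. On $M$ there is a cosection
$$\sigma:B\lra R^1\pi_*\cV\xrightarrow{\,dw(u)\,}R^1\pi_*\omega=\cO ,$$
which vanishes exactly where $u=0$. Witten's top Chern class is
$$c_w=0^!_{B,\sigma}[C_{M/\Tot(A)}]\in A_\vd(\fS),\qquad\vd=\dim\fS+\sum_i\chi(L_i).$$
Here $0^!_{B,\sigma}$ is the localized Gysin map of Kiem and Li \cite{KL}. It sends cycles in $\ker\sigma$ to classes on the zero locus of $\sigma$, and its push-forward to $M$ is $0^!_B$. It commutes with proper push-forward and smooth pull-back, and it has an equivariant version when $\sigma$ is invariant \cite{CKL}.

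Choose a diagonalization $\fS'\ra\fS$ of $d_1,\dots,d_h$, and let $\rho_j:D_j\ra\fS$ be the projection.

\begin{Thm}\label{witten}
In every genus, the class
$$\sum_{j=0}^n\rho_{j*}\left(\kappa_j\;\prod_{i=1}^h\frac{e_{1-q_i}\big(H^1_j(L_i)\big)}{e_{-q_i}\big(H^0_j(L_i)\big)}\cap[D_j]\right)\in A_*(\fS)$$
vanishes in dimensions less than $\vd$, and its part of dimension $\vd$ is $c_w$.
\end{Thm}

\begin{proof}
After the base change used for Theorem \ref{main}, we may assume that the $d_i$ are defined by a divisor $\Delta$ on the coarse curve. Formula \eqref{taylor} applies to the map $w:\cV\ra\omega$. Restrict it to $m\Delta$ and apply the connecting map $\pi_*(\omega(m\Delta)|_{m\Delta})\ra R^1\pi_*\omega$, which kills restrictions of global sections. We find that $\sigma(da)\equiv0$ modulo the square of the ideal of $M$. As in \eqref{exact}, $\sigma$ has local extensions $\wt\sigma$ with $\wt\sigma(da)=0$.

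Replace $\bT$ by a finite cover, so that the characters $\bz^{q_i}$ exist. On $\fG$ put
$$\cG^q=\bigoplus_i\cG(d_i)\ot\bz^{-q_i},\qquad B^q=\bigoplus_iB_i\ot\bz^{1-q_i}.$$
Let $(a,b)$ be the tautological section on $\Tot(\cG^q)$. Then $b$ is an invariant section of $B^q$, and its zero locus $\wt M$ maps to $M$. Since $w$ is quasi-homogeneous, $\sigma$ pulls back to an invariant cosection of $B^q$ on $\wt M$. This cosection vanishes exactly on the zero section $\fG$. From $da=tb$ we get $\wt\sigma(b)=0$, so the normal cone $\wt C$ of $\wt M$ lies in $\ker\sigma$. Let
$$\alpha=0^!_{B^q,\sigma}[\wt C]\in A^\bT_{\vd+1}(\fG).$$
By \S\ref{cones}(d), the class $\alpha|_{t=1}$ pushes forward to $c_w$.

The push-forward of $\alpha$ to $\Tot(\cG^q)$ is the Euler class of $B^q$. Pulling it back to the zero section gives
$$e(\cG^q)\cap\alpha=e(B^q)\cap[\fG].$$
On $\fF_j$ the weights of $\cG^q$ are $-q_i$ and $1-q_i$, which are nonzero. So Lemmas \ref{chain} and \ref{graph}(3) give
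$$\tau_j(\alpha)=\prod_i\frac{e_{(1-q_i)z}\big(H^1_j(L_i)\big)}{e_{-q_iz}\big(H^0_j(L_i)\big)}\cap[D_j].$$
The theorem follows from Lemma \ref{residue} with $M'=\fS'$.
\end{proof}

\begin{EG}
Let $w=x^r$, so that $q=1/r$, and let $D=-\chi(L)\ge1$. Restrict to an open substack where $h^0(L)\le1$ and where the determinantal locus $S=\{h^0(L)=1\}$ is regularly embedded of codimension $D$. The blow-up of $S$ is a diagonalization with $n=1$. Write $P$ for the exceptional divisor and $x=c_1(H^0_0(L))-q$. The two terms of Theorem \ref{witten} add up to the push-forward of $e_{1-q}(-R^\bullet\pi_*L)$ times
$$\frac{1+x}{1+P}\left(\frac1{1+x+P}+\frac Px\right)=1+\frac{P}{x(1+x+P)} .$$
The second summand pushes forward to $-r(1-q)^{-D}[S]$ plus classes of smaller dimension. Hence on this open substack
$$c_w=c_D(-R^\bullet\pi_*L)-r\,[S].$$
The locus $S$ parametrizes $r$-th roots of holomorphic differentials; compare the relation between Witten's class and such loci pursued in \cite{CJRS}.
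\end{EG}

\end{document}
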